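# The Mass Loss Rate of Evaporating Black Holes in Many Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the $N+1$ dimensional Schwarzschild black hole loses mass to scalar quanta and gravitons, to leading order in Newton's constant and to all orders in $1/N$. We prove that the rate is asymptotic to the Stefan-Boltzmann value built from the capture cross section, and that it falls short of this value by a fraction asymptotic to $\pi^2/9N$. The next correction is also computed. Per polarization, gravitons and scalars carry the same power up to a relative difference asymptotic to $-32\pi^2/N^4$. These results follow from an expansion of the absorption cross section whose error bound is uniform in the dimension. Its parameter is $N^3/(\omega r_H)^2$, where $\omega$ is the frequency and $r_H$ the horizon radius.

---

The number of dimensions is one of the few parameters of Einstein gravity, and varying it is a useful test of ideas about quantum black holes. Oda [1] applied a canonical quantization of the Vaidya metric [2] to the $N+1$ dimensional Schwarzschild black hole [3]. He found a mass loss rate proportional to $A/r^{N-1}$, with an undetermined constant $A$, and concluded that it departs from the Stefan-Boltzmann estimate when $N>3$.

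In this letter we compute the rate for the same action, with no free constant and no restriction to spherical modes. The closest earlier work is that of Hod [4]. He observed that at large $N$ the emitted wavelengths are much shorter than the horizon radius, and argued that the power should therefore approach the blackbody value. This estimate has since been used in the large dimension limit of gravity [5]. It has been compared with numerical results for $N\le10$ [4, 6], and the high frequency cross section has been analysed at fixed $N$ [7]. To our knowledge the estimate has not been proved, nor its corrections found.

Our aims are thus to prove the blackbody law and to find the actual departure from it. Results at fixed dimension do not suffice for this, because the typical frequency and the dimension grow together. Throughout, the scalar field and the linearized gravitational field are quantized on the black hole background, and Hawking's flux formula [8] is taken as the starting point. We do not solve the full Wheeler-DeWitt equation.

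We consider the action

$$S=\int d^{N+1}x\sqrt{-g}\,\Big(\frac{R}{16\pi G}-\frac1{8\pi}(\nabla\Phi)^2\Big).\tag{1}$$

Put $n=N-2$ and $\delta=2/n$, and choose units with $\hbar=r_H=1$. The black hole has $-g_{tt}=f=1-x$ with $x=r^{-n}$. Its temperature and critical impact parameter are

$$T=\frac n{4\pi},\qquad b^2=\min_{r>1}\frac{r^2}f=(1+\delta)\Big(1+\frac1\delta\Big)^{\delta}=1+O\Big(\frac{\log n}{n}\Big).\tag{2}$$

The minimum lies at the photon sphere $x=\delta/(1+\delta)$.

There are four channels: $\alpha=\Phi$ with $\ell\ge0$, and the tensor, vector and scalar gravitons $\alpha=T,V,S$ with $\ell\ge2$. With $dr_*=dr/f$ and $L=\ell+n/2$, the master equations of Kodama and Ishibashi [9, 6] can be written as

$$\partial_*^2\psi+(\omega^2-V)\psi=0,\qquad V=\frac f{r^2}\Big(L^2-\frac14+xU_\alpha\Big).\tag{3}$$

Here, with $\nu=n+1$ and $\mu=\nu(\nu+1)/[2L^2-2(n/2+1)^2]$,

$$U_\Phi=U_T=\frac{\nu^2}4,\quad U_V=-\frac{3\nu^2}4,\quad U_S=\frac{\nu^2\mu^2x^2+2\mu[(n-1)^2-4n\mu]x-\nu(7\nu-8)-8n\nu\mu}{4(1+\mu x)^2}.\tag{4}$$

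The multiplicities [6] are

$$d_\alpha=g_\alpha\frac{2L^n}{n!}\,\Pi_\alpha,\qquad \Pi_\alpha=\Big(1-\frac{m_\alpha^2}{L^2}\Big)\prod_{j=2}^{n-2}\Big(1+\frac{j-n/2}L\Big)\le1,\tag{5}$$

where $m_\Phi=m_S=n/2-1$, $m_V=n/2$ and $m_T=n/2+1$. The polarization numbers are $g_\Phi=g_S=1$, $g_V=n$ and $g_T=(n-1)(n+2)/2$, so the graviton has $g_G=n(n+3)/2$ in all.

If $\Gamma$ denotes the transmission probability of (3), the mass loss rate is [8, 6]

$$-\frac{dM}{dt}=\sum_\alpha P_\alpha,\qquad P_\alpha=\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega\,\mathcal N_\alpha(\omega)}{e^{\omega/T}-1},\qquad\mathcal N_\alpha=\sum_\ell d_\alpha\Gamma.\tag{6}$$

Geometric optics would give, for each polarization,

$$\mathcal N_{\rm geo}=\frac{2(\omega b)^{n+1}}{(n+1)!},\qquad P_{SB}=\frac{(n+2)\,\zeta(n+3)}\pi\,b^{n+1}T^{n+3}.\tag{7}$$

The ratio $\mathcal N_\Phi/\mathcal N_{\rm geo}$ is the absorption cross section divided by the capture cross section. We shall use the variables

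$$h^2=\frac{n^3}{2(\omega b)^2},\qquad\lambda=\frac{L^2}{(\omega b)^2}=1+\delta E,\qquad s=\log(r^n-1).\tag{8}$$

A prime denotes $d/ds$, so that $f'=-x'=fx$ and $(r^2)'=\delta fr^2$. Also $dr_*=r\,ds/n$.

We fix an order $K$, an exponent $\epsilon>0$, and a small number $E_0\le1/4$ to be chosen later, and we take $n$ large. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on these fixed numbers but not on $n$, $\omega$ or $\ell$.

As a first step we bound the modes which have to tunnel. Let $L\ge C_0n$ with $C_0$ a large constant. Then

$$(\log V)'=x(1-\delta e^s-f\eta),$$

where $\eta$ and $\partial_x\eta$ are $O(n^2/L^2)$. The bracket has a negative derivative at each of its zeros. Hence $V$ has a single maximum.

Suppose that there are turning points $r_1<r_2$, and let $\psi$ be a wave of unit amplitude incident from infinity. The quantity $|\partial_*\psi|^2+(\omega^2-V)|\psi|^2$ has derivative $-|\psi|^2\partial_*V$. It tends to $2\omega^2\Gamma$ at the horizon and to $2\omega^2(2-\Gamma)$ at infinity. Therefore

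$$|\partial_*\psi(r_1)|^2\le2\omega^2\Gamma,\qquad|\partial_*\psi(r_2)|^2\le4\omega^2.$$

Let $\chi$ be the real solution with $\chi=1$ and $\partial_*\chi=0$ at $r_1$. Expanding $\psi$ in real solutions, and using that its flux is $\omega\Gamma$, we find

$$\big|{\rm Im}\,[\partial_*\bar\psi(r_1)\,\partial_*\psi(r_2)]\big|=\omega\Gamma\,\partial_*\chi(r_2).$$

If $V-\omega^2\ge\kappa_0^2$ on an $r_*$ interval of length $a$, then $\partial_*\chi(r_2)\ge\kappa_0\sinh\kappa_0a$. Consequently

$$\Gamma\le\frac{8\omega^2}{\kappa_0^2\sinh^2\kappa_0a}.\tag{9}$$

We apply this twice. For $L\ge C_0\max(n,\omega)$, the interval $2\le r\le3$ gives $\Gamma\le Ce^{-L/2}$. Using $\Gamma\le1$ for the other modes, we obtain at every frequency

$$\mathcal N_\alpha\le g_\alpha\frac{[C\max(n,\omega)]^{n+1}}{(n+1)!}.\tag{10}$$

From now until the thermal integral we assume $h\le n^{-\epsilon}$. Let $E\ge E_0$. Outside the photon sphere we have $xU_\alpha=O(n)$ and $(\log f/r^2)'\ge-\delta$. Hence $V\ge\omega^2\lambda^{1/2}$ on an $s$ interval of length $\frac n8\log\lambda$ which starts at the photon sphere. We may thus take $a=\frac18\log\lambda$ and $\kappa_0=cn/h$ in (9), which gives $\Gamma\le Cn\lambda^{-cn/h}$. Summing over $\ell$,

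$$\sum_{E\ge E_0}d_\alpha\Gamma\le Cn^2e^{-c/h}\,g_\alpha\mathcal N_{\rm geo}=O(h^{2K})\,g_\alpha\mathcal N_{\rm geo}.\tag{11}$$

The modes with $\lambda\le1/4$ contribute at most $O((2/3)^n)\,g_\alpha\mathcal N_{\rm geo}$, simply because there are few of them.

Our next task is to find $\Gamma$ in the remaining range $1/4\le\lambda\le1+\delta E_0$. The barrier top formula we are aiming at is classical [10], and it has been proved for fixed analytic potentials [11]. We need it uniformly in $n$, so we derive it with Olver's method of error control [12].

With $\psi=r^{1/2}u$, equation (3) becomes

$$u''=\Big(-\frac q{h^2}+wfx\Big)u,\qquad q=\frac1\delta\Big(\frac{r^2}{b^2}-\lambda f\Big),\qquad w=\frac{4U_\alpha-2n-1}{4n^2}.\tag{12}$$

Explicitly,

$$w_\Phi=w_T=\tfrac14,\qquad w_V=\tfrac14-\frac{\nu^2}{n^2},\qquad w_S=\tfrac14-\frac{2\nu}n+O(\mu),\qquad\mu=O(\delta h^2).$$

In the strip $|{\rm Im}\,s|\le\pi/2$ we have ${\rm Re}\,x\ge0$ and $|x|,|f|\le1$. All coefficients are analytic there, and $w$ is bounded together with its derivatives.

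We work on a line $\mathcal L$. It is the real axis if $E\le-E_0$, and the line ${\rm Im}\,s=\pi/2$ if $|E|\le E_0$. Put $z=|r^2|/b^2\ge c$ and $Y=b^2f/r^2$. We claim that on $\mathcal L$

$$|1-\lambda Y|\ge c(\delta+|x|),\qquad\text{that is,}\qquad|q|\ge cz\,(1+|x|/\delta).\tag{13}$$

On the real axis $Y\le1$, so $1-\lambda Y\ge\max(\delta E_0,1-Y)$. Moreover $\log Y\le\delta+\delta\log(2x/\delta)-x\le-x/2$ once $x\ge C\delta$. This gives (13).

On the upper line write $r^n=e^{i\theta}/\cos\theta$ and $\gamma=\pi/2-\theta$, with $0<\theta<\pi/2$. Then

$$|x|=\sin\gamma,\qquad\arg Y=\gamma-\delta\theta,\qquad|Y|=(1+\delta)\cos\gamma\,\Big[\frac{(1+\delta)\sin\gamma}\delta\Big]^\delta .$$

For $\gamma\le\delta$ or $\gamma\ge2\delta$ we use $|1-\lambda Y|\ge|\sin\arg Y|\ge c(\delta+\gamma)$. For all $\gamma\ge\delta$ we have $\lambda|Y|\ge(1+\delta/2)\cos\gamma$, and so $\lambda|Y|\ge1+\delta/4$ when $\delta\le\gamma\le2\delta$. This completes the proof of (13).

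On the upper line $q$ also avoids the positive real axis. To see this, write

$$\delta q/z=e^{i\delta\theta}-\lambda|Y|e^{i\gamma}.$$

If $\gamma<\delta\theta$, adding a positive number to $\lambda|Y|e^{i\gamma}$ cannot produce the larger argument $\delta\theta$. If $\gamma\ge\delta\theta$, then $\gamma\ge\delta$ and ${\rm Im}\,q<0$. For $\gamma\le2\delta$ this follows from $\lambda|Y|>1$, and for $\gamma\ge2\delta$ from $\lambda|Y|\sin\gamma\ge\sin\theta\sin2\delta>\delta\theta$.

Thus $\kappa=\sqrt{-q}$ has a branch with ${\rm Re}\,\kappa>0$ on the upper line. It equals $i\sqrt q$ at the left end and $-i\sqrt q$ at the right end. When $\mathcal L$ is the real axis we take $\kappa=i\sqrt q$ throughout.

Now define $\varrho=|f|(z+|x|/\delta)/|q|+|fx|$. The differentiation rules below (8), together with (13), show that $\varrho\le C$. They also give the first two of the following bounds, for each fixed $j$:

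$$|q^{(j+1)}|\le C\varrho|q|,\qquad|(wfx)^{(j)}|\le C\varrho,\qquad\int_{\mathcal L}\varrho\,|q|^{-1/2}|ds|\le C.\tag{14}$$

To prove the third, put $\tau=e^{{\rm Re}\,s}$. Then $|x|$ and $|f|$ are comparable to $1/(1+\tau)$ and $\tau/(1+\tau)$. The term $|fx|$ is integrable. The term containing $|x|/\delta$ is bounded by $C\int_0^1(1+v/\delta)^{-3/2}dv/\delta\le C$.

There remains $|f|z|q|^{-3/2}$, which is at most $C|f|$ for $\tau\le1$. For $\tau\ge1$ we have $|z-\lambda|/\delta\le|q|+2|x|/\delta\le C|q|$, and $z$ increases along $\mathcal L$ at the rate $\delta z\,{\rm Re}f\ge\delta z/2$. This part of the integral is therefore at most $C\int(1+|z-\lambda|/\delta)^{-3/2}dz/\delta\le C$.

We can now construct the solutions. Let $p=\sum_{k=0}^Kh^{2k-1}p_k$ with $p_0=\kappa$. Treating $w$ as a given function, determine the $p_k$ recursively from

$$p^2+p^{1/2}(p^{-1/2})''=-\frac q{h^2}+wfx+\mathcal R,\tag{15}$$

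by requiring that $\mathcal R$ start at order $h^{2K}$. By induction from (14), $p_k/\kappa$ and its derivatives are $O(\varrho/|q|)$ for $k\ge1$. Hence $\mathcal R=O(h^{2K}\varrho)$, and

$$\int_{\mathcal L}|\mathcal R/p|\,|ds|\le Ch^{2K+1},\qquad\int_{\mathcal L}|p-\kappa/h|\,|ds|\le Ch .$$

The function $p^{-1/2}e^{\int p}(1+e_+)$ solves (12) provided that

$$e_+(s)=-\int_{-\infty}^s\frac{1-\exp(-2\int_{s_1}^sp)}{2p(s_1)}\,\mathcal R(s_1)\,[1+e_+(s_1)]\,ds_1,\tag{16}$$

where the integrals run along $\mathcal L$. The exponential is bounded because ${\rm Re}\,\kappa\ge0$. Iteration therefore converges and gives $|e_+|+|e_+'/p|\le Ch^{2K+1}$. Integrating from the right end gives in the same way a solution $p^{-1/2}e^{-\int p}(1+e_-)$. On the real axis $p$ is imaginary, and either sign of the exponent may be used from either end.

Let $u_H$ and $u_\infty$ be the solutions proportional to $r^{-1/2}e^{i\omega r_*}$ at the horizon and at infinity, normalized by ${\rm Im}(\bar uu')=1$ on the real axis. Flux conservation gives

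$$1/\Gamma-1=\tfrac14|W(u_H,u_\infty)|^2,$$

where $W$ is the Wronskian. For $E\le-E_0$, both solutions equal $p^{-1/2}e^{\int p}$ up to a phase and the error just estimated. Hence $\Gamma=1-O(h^{2K})$.

For $|E|\le E_0$, keep all parameters fixed and continue $p$ to the two ends of the strip $0\le{\rm Im}\,s\le\pi/2$. There

$$p=\frac{i\omega}n+O(e^s)\qquad\text{and}\qquad p=-\frac{i\omega r}n\,[1+O(r^{-2})],$$

respectively. The asymptotic forms of $u_H$ at the regular singular point and of $u_\infty$ at the irregular one hold uniformly across the strip [12].

Choose real points $s_\pm$ far out on either side. Since $p$ is imaginary on the real axis beyond them, the functions $p^{-1/2}\exp\int_{s_-}^sp$ and $p^{-1/2}\exp(-\int_{s_+}^sp)$ carry unit flux there. They are therefore asymptotic to $u_H$ and $u_\infty$, up to phases. On $\mathcal L$ these two solutions are then the ones constructed above. Evaluating their Wronskian on $\mathcal L$, and using $p(\bar s)=-\overline{p(s)}$, we find

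$$\frac1\Gamma-1=e^\Sigma\,[1+O(h^{2K+1})],\qquad\Sigma=2\,{\rm Re}\int_{s_-}^{s_+}p\,ds=\oint p\,ds.\tag{17}$$

The open path runs through $\mathcal L$. The closed one is the clockwise rectangle with horizontal sides ${\rm Im}\,s=\pm\pi/2$.

This contour can be shrunk. Because $q$ avoids the positive axis on the horizontal sides, it winds exactly twice around the rectangle and so has two zeros inside. In the variable $y=s-\log(n/2)$, the function $q$ is analytic in $\delta$, and on $|y|\le1$

$$q=y-1+e^{-y}-E+O(\delta).$$

Rouché's theorem places both zeros in $|y|<1$, so we may integrate over $|y|=1$. It follows that

$$\Sigma=\frac{\sqrt2\,\pi}h\,J(E,h^2,\delta),\tag{18}$$

where $J$ is analytic in a fixed neighbourhood of the origin. We shall see in (22) that $J=0$ and $\partial_EJ=1$ at $E=h=0$. We choose $E_0$ so small that $\partial_EJ\ge1/2$ for $|E|\le E_0$.

We are now ready to sum over $\ell$. Let $\tilde\Gamma(E)$ equal $(1+e^\Sigma)^{-1}$ for $|E|\le E_0/2$. Join it by fixed smooth cutoffs to $1$ for $E\le-E_0$ and to $0$ for $E\ge E_0$. Then $\Gamma=\tilde\Gamma+O(h^{2K})$ throughout $1/4\le\lambda\le1+\delta E_0$.

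Pairing $j$ with $n-j$ in (5) writes $\Pi_\alpha$ as a product of factors $1-m^2/L^2$, with

$$\sum m^2=\frac{n(n-1)(n-2)}{24}+m_\alpha^2-m_\Phi^2 .$$

The sums $\sum m^{2k}$ are polynomials in $n$ of degree $2k+1$. By Newton's identities, $\Pi_\alpha=\sum_k\pi_{\alpha k}L^{-2k}$, where $\pi_{\alpha k}$ is a polynomial in $n$ with leading term $(-n^3/24)^k/k!$. For $\lambda\ge1/4$, dropping the terms with $k\ge K$ costs $O(h^{2K})$.

The truncated summand may be extended to all $L>0$ with an exponentially small error. Each $L$ derivative of it costs a factor $O(n^{-1/2})$ in the integral norm, since $h\delta\omega b=\sqrt{2n}$ and $n/\omega b=O(n^{-1/2})$. The Euler-Maclaurin formula with $2K$ derivatives therefore replaces the sum by an integral, with relative error $O(n^{-K})$.

After one integration by parts, $\mathcal N_\alpha/g_\alpha\mathcal N_{\rm geo}$ equals $-\int\mathcal D_\alpha\,d\tilde\Gamma+O(h^{2K}+n^{-K})$, where

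$$\mathcal D_\alpha(E)=\sum_{k<K}\frac{n+1}{n+1-2k}\,\pi_{\alpha k}\Big(\frac{2h^2}{n^3}\Big)^k(1+\delta E)^{\frac{n+1}2-k}.\tag{19}$$

This function is analytic in $(E,h^2,\delta)$ near the origin.

We take $\xi=J$ as the integration variable, as is done for thermal reaction rates in ref. [13], and call the inverse function $E_*(\xi)$. Up to terms $O(e^{-c/h})$, the integral is the average $\langle\mathcal D_\alpha(E_*)\rangle$ over small $\xi$. In this average $\sigma=\sqrt2\pi\xi/h$ has the density $1/(4\cosh^2\frac\sigma2)$. The odd moments vanish, while

$$\langle\xi^2\rangle=\frac{h^2}6,\qquad\langle\xi^4\rangle=\frac{7h^4}{60}.$$

Taylor's theorem now gives our first result. **For every $K$, uniformly for $h\le n^{-\epsilon}$,**

$$\frac{\mathcal N_\alpha(\omega)}{g_\alpha\mathcal N_{\rm geo}(\omega)}=1+\sum_{k=1}^{K-1}F_{\alpha k}(\delta)\,h^{2k}+O(h^{2K}+n^{-K}).\tag{20}$$

Each $F_{\alpha k}$ is analytic at $\delta=0$. It is determined by $p_0,\dots,p_k$ and does not depend on $K$.

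Let us evaluate the coefficients. The formal one-form $p\,ds$ is unchanged by a Liouville transformation. We may therefore pass to the coordinate $\rho$ with $d\rho=\sqrt f\,ds$ and $\rho=0$ at the photon sphere. For $f^{1/4}u$, the coefficient in (12) becomes $(E-\mathcal V)/h^2+\mathcal W$, with

$$\mathcal V=\frac1\delta\Big(\frac{r^2}{b^2f}-1\Big),\qquad\mathcal W=\Big(w-\frac14\Big)x-\frac{x^2}{16f}.$$

We have $\partial_\rho\sqrt f=x/2$ and $\partial_\rho\log(r^2/f)=(1+\delta)\sqrt f-1/\sqrt f$. These give $\mathcal V=\rho^2/2+v_3\rho^3/6+v_4\rho^4/24+\cdots$, where

$$v_3^2=\frac{(1+\delta/2)^2}{1+\delta},\qquad v_4=\frac{1+4\delta+15\delta^2/4}{1+\delta}.$$

The first two orders of (15) yield

$$\sqrt2\pi J=\oint\sqrt{E-\mathcal V}\,d\rho+h^2\Big[\frac{\partial_E}{24}\oint\frac{\mathcal V_{\rho\rho}\,d\rho}{\sqrt{E-\mathcal V}}+\frac12\oint\frac{\mathcal W\,d\rho}{\sqrt{E-\mathcal V}}\Big]+O(h^4).\tag{21}$$

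Expanding in $E$ and taking residues,

$$J=E+\frac{5v_3^2-3v_4}{48}E^2+h^2\Big[\frac{9v_4-7v_3^2}{288}+\mathcal W(0)\Big]+O(|E|^3+h^2|E|+h^4).\tag{22}$$

Thus, to order $h^2$,

$$\langle E_*^2\rangle=\frac{h^2}6,\qquad\langle E_*\rangle=-\frac{h^2}{1+\delta}\Big[\frac{2+11\delta+2\delta^2}{144}+\delta\Big(w-\frac14\Big)\Big].$$

We insert these moments in (19). For the graviton we define $F_{Gk}$ as the mean over $T,V,S$ with weights $g_\alpha/g_G$. The means of $w-\frac14$ and of $m_\alpha^2-m_\Phi^2$ are $-2\nu/n^2$ and $2(n-1)$. The result is

$$F_{\Phi1}=-\frac{(n+1)(n^2+5n-8)}{72\,n^2(n+2)},\qquad F_{G1}-F_{\Phi1}=-\frac{4(n+1)}{n^3(n+2)}.\tag{23}$$

The second coefficient is needed only at $\delta=0$. There $\mathcal V=y-1+e^{-y}$ and $\mathcal W=0$, and $\mathcal D_\alpha=e^{E-h^2/12}$ order by order in $h$. The next term in (21) is the known one [14],

$$\frac{h^4}{2880}\,\partial_E^3\oint\frac{7\mathcal V_{yy}^2-5\mathcal V_y\mathcal V_{yyy}}{\sqrt{E-\mathcal V}}\,dy,$$

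and its numerator equals $2e^{-2y}+5e^{-y}$. Taken around the two real turning points, the integral $\oint e^{-jy}(E-\mathcal V)^{-1/2}dy$ has the Laplace transform

$$2\sqrt{\pi/\beta}\;e^\beta\,(\beta+j-1)!\;\beta^{-\beta-j}.$$

Stirling's series then gives

$$J=J_0+\frac{h^2}{12}\partial_E^2J_0+\frac{h^4}{1440}\big(7\partial_E^4+2\partial_E^3\big)J_0+O(h^6),$$

$$J_0=E+\frac{E^2}{24}+\frac{E^3}{1728}-\frac{139E^4}{1244160}+\cdots.$$

On solving $J=\xi$, the part of $e^{E_*}$ which is even in $\xi$ is found to be

$$1+\frac{11\xi^2}{24}-\frac{h^2}{144}+\frac{30439\,\xi^4-3491\,\xi^2h^2}{1244160}+\frac{2413\,h^4}{74649600}+\cdots.$$

Its average is $1+\frac5{72}h^2+\frac{209}{86400}h^4+\cdots$. Multiplying by $e^{-h^2/12}$, we recover $F_{\Phi1}(0)=-1/72$ and obtain

$$F_{\Phi2}(0)=\frac1{9600}.\tag{24}$$

The smallness of the spin dependence in (23) persists at every order in $h$. The weights of the channels $T,V,S$ are $1+O(\delta)$, $\delta+O(\delta^2)$ and $O(\delta^2)$. We compare each channel with $\Phi$, order by order in $h$.

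For tensors $J$ is unchanged, and $m_T^2-m_\Phi^2=2n$ multiplies $\mathcal D$ by $1-\delta^2h^2+O(\delta^3)$. For vectors $\mathcal D$ changes only by $O(\delta^2)$, but $(w_V-w_\Phi)fx=-\delta e^{-y}+O(\delta^2)$. This multiplies the term $e^{-y}$ in $q$ by $1+\delta h^2$. A translation of $y$ converts the change into $E_*\to E_*+\delta h^2$, which multiplies the average by $1+\delta h^2+O(\delta^2)$. The scalar gravitons differ from $\Phi$ by $O(\delta)$.

In the weighted mean the tensor and vector terms of order $\delta^2$ cancel, and hence

$$F_{Gk}-F_{\Phi k}=O(\delta^3)\qquad\text{for every }k.\tag{25}$$

It remains to perform the thermal integral (6). Take $\epsilon=1/4$. The frequencies not covered by (20) satisfy $\omega\le n^{7/4}$. We apply to them (10) and $\omega/(e^{\omega/T}-1)\le T$. Since $P_{SB}\ge(cn)^{n+3}$, they contribute a fraction at most $(Cn^{-1/4})^n$ of $g_\alpha P_{SB}$. The same holds for each term $h^{2k}\mathcal N_{\rm geo}$ with $k\le K$.

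We may therefore integrate (20) term by term over all frequencies. This gives our main result. **For every $K$, as $n\to\infty$,**

$$\frac{P_\alpha}{g_\alpha P_{SB}}=1+\sum_{k=1}^{K-1}F_{\alpha k}(\delta)\Big(\frac{8\pi^2n}{b^2}\Big)^k\frac{(n+2-2k)!\;\zeta(n+3-2k)}{(n+2)!\;\zeta(n+3)}+O(n^{-K}).\tag{26}$$

The $k$th term is $O(n^{-k})$. Inserting (23), (24) and (25), and writing $P_G=P_T+P_V+P_S$, we find

$$\frac{P_\Phi}{P_{SB}}=1-\frac{\pi^2(n+1)}{9n^2b^2}+\frac{\pi^4}{150\,n^2b^4}+O(n^{-3}),\qquad\frac{P_G}{g_GP_\Phi}=1-\frac{32\pi^2}{n^4b^2}+O(n^{-5}).\tag{27}$$

Finally we restore $r_H$, keeping $b$ as the pure number (2). Since $1+g_G=N(N-1)/2$, the mass loss rate is

$$\boxed{\;\frac{dM}{dt}=-\frac{N^2(N-1)\,\zeta(N+1)\,b^{N-1}}{2\pi r_H^2}\Big(\frac n{4\pi}\Big)^{N+1}\Big[1-\frac{\pi^2(n+1)}{9n^2b^2}+\frac{\pi^4}{150\,n^2b^4}+O(n^{-3})\Big]\;}\tag{28}$$

Let us compare these formulas with earlier work. The leading term of (28) is Hod's estimate [4], which is hereby proved. At $N=10$ the displayed terms of (27) give $P_\Phi/P_{SB}\approx0.92$ and $P_G/g_GP_{SB}\approx0.88$. The numerical values collected in ref. [4] are $0.928$ and $0.846$, and ref. [6] quotes an accuracy of 5% for its graviton powers. This comparison is only an illustration, because we have not computed the constants in the error terms.

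On the other hand, ref. [1] obtains

$$\langle\partial_vM\rangle=-\frac{\Omega_{N-1}}{4\pi}\frac A{r^{N-1}},$$

where $\Omega_{N-1}$ is the area of the unit sphere. At the horizon this is read there as $M^{-(N-1)/(N-2)}$, in conflict with the scaling $M^{-2/(N-2)}$ of (28). However, $A$ is a separation constant of an equation in which the mass enters only as a parameter, so that equation allows $A$ to depend on $M$. Moreover, the ansatz $\Phi=\Phi(v)$ used there gives $\Box\Phi=(N-1)\,\partial_v\Phi/r$ in the Vaidya metric. It solves the scalar field equation only when there is no flux.

If the formula of ref. [1] is nevertheless used at the horizon, agreement with (6) requires

$$A=\frac{4\pi r_H^{N-1}}{\Omega_{N-1}}\Big|\frac{dM}{dt}\Big|\;\propto\;M^{(N-3)/(N-2)}.\tag{29}$$

This is independent of the mass exactly when $N=3$, which accounts for the special role of four dimensions noticed there. For large $N$, (28) supplies its coefficient.

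In summary, we have derived the complete large dimension expansion of the scalar and graviton emission from a Schwarzschild black hole, with controlled remainders. The rate lies below the Stefan-Boltzmann value by a fraction asymptotic to $\pi^2/9N$, and the power per polarization depends on the spin only at order $N^{-4}$. The corrections to geometric optics are governed by $N^3/(\omega r_H)^2$, and the blackbody law holds because the thermal frequency $N^2/4\pi r_H$ lies above the scale $N^{3/2}/r_H$. Two questions are left open. One is the cross section for $h$ of order one, which should be governed by the barrier $y-1+e^{-y}$. The other is the back reaction of the radiation, which is neglected in (6) and becomes important at large $N$ unless the black hole is very large in Planck units [5].
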